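\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

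\begin{document}

\title[Ricci flow near Hermitian symmetric spaces]{Instability and rigidity of compact Hermitian symmetric spaces under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Hermitian symmetric space of compact type with its K\"ahler--Einstein metric. We prove that $X$ is a dynamically unstable fixed point of the Ricci flow unless $X=\CP^1$. The new cases are the quadrics $Q^\ell$ and the spaces $\mathrm{SO}(2\ell)/\mathrm{U}(\ell)$ with $\ell\geq5$, and the two exceptional spaces. These are linearly stable, and the third variation of Perelman's entropy vanishes in their neutral directions. We compute the fourth variation with the spectrum generating operator and find that it is positive definite. It follows that these spaces are also isolated among shrinking Ricci solitons.
\end{abstract}

\subjclass[2020]{Primary 53E20; Secondary 53C25, 53C35, 22E46.}
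\keywords{Ricci flow, Hermitian symmetric space, entropy, dynamical stability, Ricci soliton, spectrum generating operator}

\maketitle

\section*{Introduction}

Let $X=K/M$ be a Hermitian symmetric space of compact type and let $g$ be its invariant K\"ahler--Einstein metric. Up to scaling, $g$ is a fixed point of the Ricci flow. It is also a critical point of Perelman's entropy $\nu$, which does not decrease along the flow. This paper describes the flow near $g$. There are three basic questions:
\begin{enumerate}[(1)]
\item Is $g$ a local maximum of $\nu$?
\item Is $g$ dynamically stable, or does an ancient solution emerge from it?
\item Is $g$ isolated among shrinking Ricci solitons?
\end{enumerate}

The first two are equivalent by work of Kr\"oncke~\cite{Kro15}. The difficulty is that the Hessian of $\nu$ is degenerate at $g$. Each Killing field has a Hamiltonian function $\phi$, and the conformal direction $\phi g$ lies in the kernel.

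The study of these questions goes back to Cao--Hamilton--Ilmanen~\cite{CHI04}. Building on Koiso~\cite{Koi80}, Cao--He~\cite{CH15} determined the sign of the Hessian on all symmetric spaces of compact type. It has a positive direction if $X$ is reducible or $X=\mathrm{Sp}(\ell)/\mathrm{U}(\ell)$, $\ell\geq2$, and is negative semidefinite on the other Hermitian spaces. Kr\"oncke~\cite{Kro20} showed that the third variation in the direction $\phi g$ is a multiple of $\int\phi^3$ and deduced that $\CP^\ell$ is unstable for $\ell\geq2$ (see also Knopf--\v{S}e\v{s}um~\cite{KS19}). Hall--Murphy--Waldron~\cite{HMW21} extended this to $\Gr_\ell(\CC^{\ell+\ell'})$ with $\ell\neq\ell'$, and proved that the criterion applies to no other irreducible Hermitian symmetric space. The Grassmannians $\Gr_\ell(\CC^{2\ell})$, $\ell\geq2$, have further neutral directions, the infinitesimal Einstein deformations. For third order arguments in such directions see Hall--Schwahn--Semmelmann~\cite{HSS24}.

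This leaves the following spaces, for which, to our knowledge, all three questions were open:
\begin{itemize}
\item the quadrics $Q^\ell=\mathrm{SO}(\ell+2)/(\mathrm{SO}(\ell)\times\mathrm{SO}(2))$, $\ell\geq5$,
\item the spaces $\mathrm{SO}(2\ell)/\mathrm{U}(\ell)$, $\ell\geq5$,
\item the exceptional spaces $E_6/(\mathrm{Spin}(10)\cdot\mathrm{U}(1))$ and $E_7/(E_6\cdot\mathrm{U}(1))$.
\end{itemize}
We answer the three questions for all of them. As a result, $\CP^1$ is the only dynamically stable Hermitian symmetric space of compact type (Theorem~\ref{thm:Instability}). The spaces in the list are moreover isolated among shrinking solitons (Theorem~\ref{thm:Rigidity}).

Our method comes from the work of M\"ollers--Schwarz~\cite{MS14} on degenerate principal series on symmetric $R$-spaces, a class which contains the irreducible $X$. They use the spectrum generating operator of Branson--\'Olafsson--{\O}rsted~\cite{BOO96}, which is a scalar on every $K$-type, to reduce an analytic problem to the expansion of a product of two spherical functions. The diagonal coefficient $C(\mathbf m)$ of this expansion is an obstruction, and where it vanishes the problem can be solved one $K$-type at a time. The same pattern occurs here. Kr\"oncke's integral is a multiple of the diagonal coefficient for the first spherical function. Where it vanishes, we solve the second order equations for the metric on each $K$-type. The fourth variation of $\nu$ becomes a sum of at most four terms (Proposition~\ref{prop:Expansion}, proved in Appendix~\ref{app:Expansion}), which we evaluate by Lagrange interpolation (Proposition~\ref{prop:ClosedForm}).

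Question (3) was answered by Kr\"oncke~\cite{Kro16} for $\CP^{2\ell}$, by Li--Zhang~\cite{LZ23} for all complex projective spaces, and by Sun--Zhu~\cite{SZ21} for $S^2\times S^2$. The last two papers obstruct the soliton equation at third order, which is the order at which we work. We do not treat question (3) for the Grassmannians of higher rank or for $\mathrm{Sp}(\ell)/\mathrm{U}(\ell)$.

\section{Preliminaries}

\subsection{Hermitian symmetric spaces and structure constants}

Unless stated otherwise, $X=K/M$ is irreducible of real dimension $n\geq4$. We put
\[
 k:=n-2,\qquad D:=\dim\frakk.
\]
We give $\frakk$ the negative of the Killing form and $X$ the induced metric $g$, so that $\Ric=\frac12g$. Integrals and $L^2$-norms on $X$ refer to the invariant probability measure. Let $Z$ be a unit vector in the center of $\frakm$. We identify $X$ with the adjoint orbit of $Z$.

Either $X=\Gr_\ell(\CC^{\ell+\ell'})$ with $\ell\neq\ell'$, or $X$ appears in Table~\ref{tb:Spaces}. There $p$ is the genus and $d$ the multiplicity of the middle restricted roots. In every row
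\begin{equation}\label{eq:Constants}
 nd=p(p+d-2),\qquad 1\leq d\leq p-2,\qquad\text{and hence}\quad n\geq2p.
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $X$ & $n$ & $p$ & $d$ & $V_3$\\
\hline\hline
A & $\Gr_\ell(\CC^{2\ell})$, $\ell\geq3$ & $2\ell^2$ & $2\ell$ & $2$ & $\frakk$\\
C & $\mathrm{Sp}(\ell)/\mathrm{U}(\ell)$, $\ell\geq3$ & $\ell(\ell+1)$ & $\ell+1$ & $1$ & $(\Lambda^2_0\CC^{2\ell})_\RR$\\
D & $\mathrm{SO}(2\ell)/\mathrm{U}(\ell)$, $\ell\geq5$ & $\ell(\ell-1)$ & $2\ell-2$ & $4$ & $S^2_0\RR^{2\ell}$\\
Q & $Q^\ell$, $\ell\geq3$ & $2\ell$ & $\ell$ & $\ell-2$ & $\Lambda^4\RR^{\ell+2}$\\
E.1 & $E_6/(\mathrm{Spin}(10)\cdot\mathrm{U}(1))$ & $32$ & $12$ & $6$ & $0$\\
E.2 & $E_7/(E_6\cdot\mathrm{U}(1))$ & $54$ & $18$ & $8$ & $0$\\
\hline
\end{tabular}\\[2mm]
\caption{Spaces with vanishing diagonal coefficient}\label{tb:Spaces}
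\end{table}

For the spaces in Table~\ref{tb:Spaces} we need the classical decomposition of the symmetric square (see \cite{LM06}, where the parameters are $-2$, $d$ and $p+2-d$):
\begin{equation}\label{eq:S2}
 S^2\frakk=V_0\oplus V_1\oplus V_2\oplus V_3.
\end{equation}
Here $V_0$ is trivial, $V_1$ is the Cartan square, and $V_1,V_2$ are absolutely irreducible, of the dimensions $D_1,D_2$ given in Table~\ref{tb:Dimensions}. No two summands have a common constituent. The Casimir operator, which is $1$ on $\frakk$, acts on $V_i$ by
\begin{equation}\label{eq:Eigenvalues}
 \lambda_0=0,\qquad\lambda_1=2+\frac2p,\qquad\lambda_2=2-\frac dp,\qquad\lambda_3=1+\frac{d-2}p.
\end{equation}
Note that $\lambda_1>\lambda_2>1$. The $V_3$-component of $\xi\otimes\xi$ is a multiple of the trace-free part of the matrix $\xi^2$ in cases A, C, D, and of $\xi\wedge\xi$ in case Q. It therefore vanishes for $\xi=Z$, and hence for all $\xi\in X$.

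\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $D$ & $D_1$ & $D_2$ & $\varrho$\\
\hline\hline
A & $p^2-1$ & $\frac{p^2(p-1)(p+3)}4$ & $\frac{p^2(p+1)(p-3)}4$ & $\frac{(p-2)^2(p+3)}{(p+2)^2(p-3)}$\\
C & $(p-1)(2p-1)$ & $\binom{2p+1}4$ & $\frac{(p-1)(p-2)(2p-3)(2p+1)}3$ & $\frac{4p(p-2)}{(p+1)(2p-3)}$\\
D & $\binom{p+2}2$ & $\frac{(p-1)(p+2)(p+3)(p+4)}{12}$ & $\binom{p+2}4$ & $\frac{(p-2)(p+3)}{2p(p+4)}$\\
Q & $\binom{p+2}2$ & $\frac{(p-1)(p+2)(p+3)(p+4)}{12}$ & $\frac{(p+1)(p+4)}2$ & $\frac{p+3}{3(p-1)}$\\
E.1 & $78$ & $2430$ & $650$ & $\frac5{27}$\\
E.2 & $133$ & $7371$ & $1539$ & $\frac2{13}$\\
\hline
\end{tabular}\\[2mm]
\caption{Dimensions, and the ratio $\varrho$ of Lemma~\ref{lem:Product}}\label{tb:Dimensions}
\end{table}

\subsection{The entropy}\label{sec:Entropy}

For a metric $\tilde g$ on $X$ with scalar curvature $\tilde R$ let
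\[
 \calW(\tilde g,f,\tau):=\int_X\big(\tau(\tilde R+|df|^2)+f-n\big)(4\pi\tau)^{-n/2}e^{-f}\,dV_{\tilde g}.
\]
The entropy $\nu(\tilde g)$ is the infimum of $\calW$ over all $f$ and $\tau>0$ such that the measure $(4\pi\tau)^{-n/2}e^{-f}dV_{\tilde g}$ has mass one. Following \cite{Kro15}, we call $g$ \emph{dynamically unstable} if there is a non-trivial ancient Ricci flow which, up to scaling and diffeomorphisms, converges to $g$ as $t\to-\infty$.

The Laplacian $\Delta$ and the Lichnerowicz Laplacian $\Delta_L$ are taken with non-negative symbol. A symmetric $2$-tensor is \emph{TT} if its trace and divergence vanish. We write $\calS$ for the space of divergence-free symmetric $2$-tensors $h$ with $\int\tr h=0$. We use the following known results. The first four hold for every closed manifold with $\Ric=\frac12g$.

\begin{enumerate}[(F1)]
\item The entropy is invariant under scaling and diffeomorphisms, and shrinking Ricci solitons are critical points of it \cite{Per02}.
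\item On a $C^{2,\alpha}$-neighborhood of $g$ the minimizing pair $(f,\tau)$ is unique. This pair, the entropy and its $C^{0,\alpha}$-valued gradient depend smoothly on the metric. At $g$ the function $f$ is constant and $\tau=1$ \cite{Kro15,SW15}.
\item If $g$ is not a local maximum of $\nu$, then $g$ is dynamically unstable \cite{Kro15}.
\item The Hessian of $\nu$ at $g$ is given on $\calS$ by the operator $-\frac12(\Delta_L-1)$ \cite{CHI04}.
\item The smallest positive eigenvalue of $\Delta$ on $X$ is $1$, and its eigenspace consists of the restrictions of linear functions on $\frakk$. In cases D and E, and in case Q with $\ell\geq5$, all eigenvalues of $\Delta_L$ on TT-tensors are larger than $1$ \cite{Koi80,CH15}.
\end{enumerate}

\section{Spherical functions and the spectrum generating operator}

\subsection{The spectrum generating operator}

Let $(Y_a)_a$ be the Killing fields of an orthonormal basis of $\frakk$. They satisfy $\sum_aY_a\otimes Y_a=g^{-1}$. On a symmetric $R$-space the spectrum generating operator is the Casimir operator \cite[\S2]{MS14}. We let it act on all tensor fields by Lie derivatives:
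\[
 \calP:=-\sum_aL_{Y_a}^2.
\]
It equals $\Delta$ on functions and $\Delta_L$ on symmetric $2$-tensors \cite{Koi80}.

For a unit vector $\xi\in\frakk$ put
\[
 \phi(x):=\sqrt D\,\langle\xi,x\rangle,\qquad x\in X.
\]
Then $\Delta\phi=\phi$ and $\|\phi\|=1$. Assume that $X$ is in Table~\ref{tb:Spaces}. Both $\phi^2$ and $d\phi\otimes d\phi$ are images of $\xi\otimes\xi$ under $K$-equivariant linear maps. So \eqref{eq:S2} gives orthogonal decompositions
\[
 \phi^2=\sum_{i=0}^3F_i,\qquad T:=d\phi\otimes d\phi=\sum_{i=0}^3T_i,
\]
with $\calP F_i=\lambda_iF_i$ and $\calP T_i=\lambda_iT_i$. We have $F_0=1$, $T_0=g/n$ and $F_3=0$. If $\xi=Z$, then also $T_3=0$. We abbreviate
\[
 c_i:=\|F_i\|^2,\qquad t_i:=\|T_i\|^2,\qquad m_i:=\lambda_ic_i,\qquad u_i:=t_i-\tfrac18\lambda_i^2c_i.
\]
In particular $c_0=1$, $u_0=1/n$, $c_3=0$ and $u_3=t_3$.

\begin{lemma}\label{lem:SumRules}
We have
\begin{equation}\label{eq:TraceDiv}
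 \tr T_i=\big(1-\tfrac12\lambda_i\big)F_i,\qquad\dv T_i=-\tfrac14\lambda_i\,dF_i.
\end{equation}
Moreover,
\begin{align}
 \sum_i(3\lambda_i-4)c_i&=0,\label{eq:Rule0}\\
 \sum_iu_i&=\frac18\sum_{i=1}^2(\lambda_i-2)m_i,\label{eq:Rule1}\\
 \sum_i(\lambda_i-1)u_i&=-\frac18\sum_{i=1}^2(\lambda_i-2)(2\lambda_i-3)m_i.\label{eq:Rule2}
\end{align}
\end{lemma}

\begin{proof}
Let $G:=|d\phi|^2=\phi^2-\frac12\Delta(\phi^2)$. Then $\tr T=G$ and
\[
 \dv T=-\phi\,d\phi+\tfrac12dG=-\tfrac14d\Delta(\phi^2).
\]
Taking components gives \eqref{eq:TraceDiv}. Integration by parts shows that $\|d(\phi^2)\|^2=\frac43\int\phi^4$, which is \eqref{eq:Rule0}.

Next, $\|T\|^2=\|G\|^2$. By the product rule,
\[
 \calP T=2T-2\sum_ad(Y_a\phi)\otimes d(Y_a\phi).
\]
Since $Y_a$ is a Killing field, $\langle d(Y_a\phi),d\phi\rangle=\frac12Y_aG$. Hence $\langle\calP T,T\rangle=2G^2-\frac12|dG|^2$ pointwise. In components, these two identities say
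\[
 \sum_it_i=\sum_i\big(1-\tfrac12\lambda_i\big)^2c_i,\qquad
 \sum_i(\lambda_i-1)t_i=\sum_i\big(1-\tfrac12\lambda_i\big)^3c_i.
\]
Substitute $t_i=u_i+\frac18\lambda_i^2c_i$ and add $\frac14\sum_i(3\lambda_i-4)c_i=0$ to each right hand side. This gives \eqref{eq:Rule1} and \eqref{eq:Rule2}.
\end{proof}

\begin{remark}
Sum rules of this kind hold on all closed Einstein manifolds, and are due to Bonifacio--Hinterbichler~\cite{BH20}. On $X$ the sums are finite and the eigenvalues are known, so they determine the $t_i$ that we need.
\end{remark}

\subsection{The square of the first spherical function}

Let $a_i(\xi)$ be the squared norm of the $V_i$-component of $\xi\otimes\xi$, and let $\varphi(x):=\langle Z,x\rangle$ be the spherical function of the $K$-type $\frakk$. Decomposing $\langle Z\otimes Z,x\otimes x\rangle$ gives
\begin{equation}\label{eq:Product}
 \varphi^2=\frac1D+a_1(Z)\varphi_1+a_2(Z)\varphi_2,
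\end{equation}
where $\varphi_i$ is the spherical function of $V_i$. This is the first non-trivial case of Vretare's product formula \cite{Vre76}. The function $\varphi$ does not occur on the right. In the notation of \cite{MS14} this says that $C(e_1)=0$.

\begin{lemma}\label{lem:Product}
For $i=1,2$ each of $c_i$, $m_i$, $t_i$, $u_i$ is equal to $a_i(\xi)$ times a constant independent of $\xi$. Further,
\begin{equation}\label{eq:ai}
\begin{aligned}
 (d+2)\,a_1(\xi)&=d+\frac{2p-d}D+(p+2-2d)\,a_3(\xi),\\
 (d+2)\,a_2(\xi)&=2-\frac{2p+2}D-(p+4-d)\,a_3(\xi).
\end{aligned}
\end{equation}
For $\xi=Z$ the numbers $m_1,m_2$ are positive, and $\varrho:=m_2/m_1$ is given by Table~\ref{tb:Dimensions}.
\end{lemma}

\begin{proof}
The first claim is Schur's lemma. More precisely, Schur orthogonality gives $c_i=D^2a_i(\xi)a_i(Z)/D_i$. We have $a_0=1/D$ and $\sum_ia_i=1$. Since $[\eta,\xi]\perp\xi$ for all $\eta\in\frakk$, the Casimir operator has expectation $2$ in $\xi\otimes\xi$. Thus $\sum_i\lambda_ia_i=2$. Solving for $a_1$ and $a_2$ gives \eqref{eq:ai}. For $\xi=Z$ we have $a_3=0$ and $D>p+1$, so $a_1,a_2>0$ and
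\[
 \varrho=\frac{\lambda_2D_1a_2(Z)^2}{\lambda_1D_2a_1(Z)^2}=\frac{2(2p-d)(D-p-1)^2}{(p+1)(dD+2p-d)^2}\cdot\frac{D_1}{D_2}.
\]
Inserting the dimensions gives the last column of the table.
\end{proof}

\section{The entropy to fourth order}

The following proposition is the analytic input. Its proof is given in Appendix~\ref{app:Expansion}.

\begin{proposition}\label{prop:Expansion}
Let $\xi\in\frakk$ be a unit vector.
\begin{enumerate}[(1)]
\item For every irreducible $X$,
\[
 \nu(e^{\eps\phi}g)=\nu(g)+\frac k6\,\eps^3\int_X\phi^3+O(\eps^4).
\]
\item Let $X$ be in Table~\ref{tb:Spaces}, and assume that $\lambda_3\neq1$ or $T_3=0$. Then there is a smooth curve of metrics $g_\eps=g+\eps\phi g+O(\eps^2)$ such that
\[
 \nu(g_\eps)=\nu(g)+\frac k{16}\,E(\xi)\,\eps^4+O(\eps^5),\qquad
 E(\xi):=\sum_i\frac{(\lambda_i+2)c_i+k\,u_i}{\lambda_i-1}.
\]
The term $i=3$ is omitted if $T_3=0$.
\end{enumerate}
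\end{proposition}

Part (1) is Kr\"oncke's formula \cite{Kro20}. The terms of $E(\xi)$ have both signs, and the $k\,u_i$ are individually large. We therefore bring the sum into a form in which the cancellation has been carried out.

\begin{proposition}\label{prop:ClosedForm}
Under the assumptions of Proposition~\ref{prop:Expansion}~(2),
\begin{equation}\label{eq:ClosedForm}
 2(p+2)(p-d)\,E(\xi)=A\,m_1+B\,m_2+\frac{8(p+1)(2p-d)}n+\Theta,
\end{equation}
where
\begin{align*}
 A&:=p^2-2dp-12p+9d+\frac k2(3p+6-d),\\
 B&:=p^2+6dp+4p+9d-\frac{kd}4(3p+2-3d),\\
 \Theta&:=\frac{2kp\,(p+4-d)(p+2-2d)}{d-2}\,t_3,
\end{align*}
and $\Theta:=0$ if $T_3=0$.
\end{proposition}

\begin{proof}
Write $e_i:=\lambda_i-1$, so that $p^2e_1e_2=(p+2)(p-d)$. Subtracting one half of \eqref{eq:Rule0} gives
\[
 \sum_i\frac{\lambda_i+2}{e_i}\,c_i=\frac32\sum_{i=1}^2\frac{3-\lambda_i}{e_i}\,m_i,
\]
and hence
\begin{equation}\label{eq:FirstSum}
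 2p^2e_1e_2\sum_i\frac{\lambda_i+2}{e_i}\,c_i=3(p-2)(p-d)\,m_1+3(p+d)(p+2)\,m_2.
\end{equation}
For the other sum we interpolate $1/(\lambda-1)$ at the nodes $\lambda_1$ and $\lambda_2$:
\[
 \frac{e_1e_2}{\lambda-1}=e_1+e_2-(\lambda-1)+\frac{(\lambda-\lambda_1)(\lambda-\lambda_2)}{\lambda-1}.
\]
The linear part is summed by \eqref{eq:Rule1} and \eqref{eq:Rule2}. The remainder contributes only for $i=0$ and $i=3$. This yields
\begin{equation}\label{eq:SecondSum}
 2p^2e_1e_2\sum_i\frac{k\,u_i}{e_i}=\frac k2(3p+6-d)\,m_1-\frac{kd}4(3p+2-3d)\,m_2-\frac kn\,2p^2\lambda_1\lambda_2+\Theta.
\end{equation}
Finally, \eqref{eq:Rule0} can be written as
\begin{equation}\label{eq:Rule0Explicit}
 2p^2\lambda_1\lambda_2=4(p+1)(2p-d)=(2p-d)(p+3)\,m_1+(p+1)(2p-3d)\,m_2.
\end{equation}
In \eqref{eq:SecondSum} split $-k/n=-1+2/n$ and apply \eqref{eq:Rule0Explicit} to the part with coefficient $-1$. Adding \eqref{eq:FirstSum} gives the claim.
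\end{proof}

\section{Instability}

We determine the sign of $E$, first for the spaces other than the quadrics and then for the quadrics. The statements for arbitrary $\xi$ will be used in Section~\ref{sec:Rigidity}. In those cases either $\lambda_3>1$ or $V_3=0$, so $E(\xi)$ is defined.

\subsection{The cases A, C, D and E}

\begin{lemma}\label{lem:ACDE}
In cases A and C we have $E(Z)>0$. In cases D and E we have $E(\xi)>0$ for every unit vector $\xi$.
\end{lemma}

\begin{proof}
Here $p\geq4$. By \eqref{eq:Constants} we have $k\geq2p-2$ and $d\leq p-2$, so
\[
 A\geq4p^2-9p-6-d(3p-10)\geq p^2+7p-26>0.
\]
Also $kd=p(p+d-2)-2d$, and therefore
\begin{align*}
 dA+2B&=(d+2)\big(p^2-2(d-2)p+9d+kd\big)\\
 &=(d+2)\big(2p^2-(d-2)p+7d\big)>0.
\end{align*}
It follows that $Am_1+Bm_2\geq0$ whenever $d\,m_2\leq2m_1$. By \eqref{eq:ClosedForm} it suffices to check this inequality and $\Theta\geq0$.

Let $\xi=Z$. Then $\Theta=0$, and Table~\ref{tb:Dimensions} shows that $\varrho\leq2/d$ in all five cases. (In case A this inequality reduces to $p^2\geq12$.) In case E we have $V_3=0$, so $m_1$ and $m_2$ do not depend on $\xi$, and $\Theta=0$. In case D we have $d=4$ and $p\geq8$. Thus $p+2-2d$ and $p+4-d$ are positive and $\Theta\geq0$. By \eqref{eq:ai} we also have $a_1(\xi)\geq a_1(Z)$ and $a_2(\xi)\leq a_2(Z)$, whence $m_2/m_1\leq\varrho$.
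\end{proof}

\subsection{The case Q}

\begin{lemma}\label{lem:Q}
For $X=Q^\ell$ we have $E(Z)>0$ if $\ell\geq3$. If $\ell\geq5$, then $E(\xi)>0$ for every unit vector $\xi$.
\end{lemma}

\begin{proof}
Here $p=\ell$, $d=p-2$ and $k=2p-2$, so
\[
 A=p^2+7p-26,\qquad B=3p^2+13p-26,\qquad\Theta=-24p(p-1)\,\frac{p-6}{p-4}\,t_3.
\]
Both $A$ and $B$ are positive for $p\geq3$. This settles the case $\xi=Z$, where $\Theta=0$, and the cases $p=5,6$, where $\Theta\geq0$.

Let $p\geq7$. We need an upper bound for $t_3$. Multiply \eqref{eq:Rule1} by $\lambda_1-1$ and subtract \eqref{eq:Rule2}. This eliminates $u_1$ and gives
\[
 (p+1)+p^2u_2+6p\,t_3=\tfrac12(p+3)\,m_1-\tfrac34(p-2)\,m_2.
\]
By \eqref{eq:Rule0Explicit} we have $4(p+1)=(p+3)m_1-\frac{(p+1)(p-6)}{p+2}m_2$. Hence
\begin{equation}\label{eq:t3}
 4p^2u_2+24p\,t_3=(p+3)\,m_1-\frac{2p^2+5p-6}{p+2}\,m_2.
\end{equation}
For $\xi=Z$ we have $t_3=0$ and $(p+3)m_1=3(p-1)m_2$, so \eqref{eq:t3} becomes
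\[
 4p^2u_2=\frac{p(p-2)}{p+2}\,m_2>0.
\]
By Lemma~\ref{lem:Product} it follows that $u_2\geq0$ for every $\xi$. Now \eqref{eq:t3} shows that $24p\,t_3\leq(p+3)m_1$. Therefore
\[
 Am_1+\Theta\geq\big(A-(p-1)(p+3)\big)m_1=(5p-23)\,m_1\geq0,
\]
and \eqref{eq:ClosedForm} is positive.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:Instability}
Let $X\neq\CP^1$ be a Hermitian symmetric space of compact type, not necessarily irreducible, and let $g$ be its invariant K\"ahler--Einstein metric. Then every $C^\infty$-neighborhood of $g$ contains a metric of larger entropy, and $g$ is dynamically unstable.
\end{theorem}

\begin{proof}
By (F3) it is enough to find such metrics. If $X$ is reducible, it carries a parallel trace-free tensor $h\neq0$. Then $\Delta_Lh=0$, and the Hessian of $\nu$ is positive on $h$ by (F4).

Let $X=\Gr_\ell(\CC^{\ell+\ell'})$ with $\ell\neq\ell'$. The matrix $Z^2$ is not scalar, so $Z\otimes Z$ has a non-zero component in the summand $\frakk\subseteq S^2\frakk$. As in \eqref{eq:Product}, the squared norm $C$ of this component is the coefficient of $\varphi$ in $\varphi^2$. Thus $\int\varphi^3=C/D>0$, and Proposition~\ref{prop:Expansion}~(1) applies with $\xi=Z$.

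All other spaces are in Table~\ref{tb:Spaces}. For these we take $\xi=Z$ in Proposition~\ref{prop:Expansion}~(2) and use Lemmas~\ref{lem:ACDE} and~\ref{lem:Q}.
\end{proof}

\begin{remark}
The sphere $\CP^1$ is dynamically stable by Hamilton~\cite{Ham88}. The first two paragraphs of the proof recover results of \cite{CHI04} and \cite{Kro20,KS19,HMW21}. In the exceptional cases $E(\xi)$ does not depend on $\xi$. Its value is $\frac{117}{14}$ for $E_6$ and $\frac{27664}{3375}$ for $E_7$.
\end{remark}

\section{Rigidity}\label{sec:Rigidity}

By (F4) and (F5), the functions $\phi$ give all infinitesimal deformations of $g$ as a soliton on the spaces listed in the introduction. The positivity of $E$ shows that none of them can be integrated.

\begin{theorem}\label{thm:Rigidity}
Let $X$ be $Q^\ell$ or $\mathrm{SO}(2\ell)/\mathrm{U}(\ell)$ with $\ell\geq5$, or one of the two exceptional spaces. Then $g$ has a $C^\infty$-neighborhood in which every shrinking Ricci soliton is isometric to a multiple of $g$.
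\end{theorem}

\begin{proof}
By Ebin's slice theorem \cite{Ebi70}, a metric close to $g$ takes the form $g+h$, with $h\in\calS$ small in $C^{2,\alpha}$, after a diffeomorphism and a scaling. By (F1) it suffices to show that $0$ is an isolated critical point of $\calG(h):=\nu(g+h)$ on the $C^{2,\alpha}$-completion of $\calS$.

The space $\calS$ is the sum of the TT-tensors and the closed span of the tensors $\nabla^2F+(\lambda-\frac12)Fg$, where $\Delta F=\lambda F$ and $\lambda>0$. On the latter $\Delta_L$ acts by $\lambda$. By (F4) and (F5) the Hessian $\calG''(0)$ is negative semidefinite. Its kernel $\calK\cong\frakk$ consists of the multiples of the tensors
\[
 v_\xi:=\phi g+2\nabla^2\phi.
\]
The operator $\Delta_L-1$ is elliptic, and it is invertible on the orthogonal complement $\calK^\perp$ of $\calK$ in $\calS$. By (F2) and the implicit function theorem, for small $v\in\calK$ there is a unique small $\eta(v)\in\calK^\perp$ such that the derivative of $\calG$ at $v+\eta(v)$ vanishes on $\calK^\perp$. The map $\eta$ is smooth and $\eta(v)=O(|v|^2)$. Small critical points of $\calG$ have the form $v+\eta(v)$, where $v$ is a critical point of
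\[
 \calF(v):=\calG(v+\eta(v))-\nu(g)=\calF_3(v)+\calF_4(v)+O(|v|^5).
\]
Here $\calF_j$ is a homogeneous polynomial of degree $j$ on $\calK$.

Fix $\xi$ and let $g_\eps$ be the curve of Proposition~\ref{prop:Expansion}~(2). Every smooth symmetric $2$-tensor is the sum of an element of $\calS$, a constant multiple of $g$ and a Lie derivative of $g$ \cite[Chapter~4]{Bes87}. We can therefore correct $g_\eps$ by diffeomorphisms and scalings, order by order up to $\eps^4$. At first order we use the flow of $\nabla\phi$. The result is a curve
\[
 g+v_\eps+y_\eps+O(\eps^5),\qquad v_\eps=\eps v_\xi+O(\eps^2)\in\calK,\qquad y_\eps=O(\eps^2)\in\calK^\perp,
\]
with the same entropy as $g_\eps$. Put $z:=y_\eps-\eta(v_\eps)=O(\eps^2)$ and expand $\calG$ at $v_\eps+\eta(v_\eps)$. The linear term in $z$ vanishes, so
\[
 \nu(g_\eps)-\nu(g)=\calF(v_\eps)+\tfrac12\calG''(0)(z,z)+O(\eps^5)\leq\calF(v_\eps)+O(\eps^5).
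\]
The left hand side is $\frac k{16}E(\xi)\eps^4+O(\eps^5)$. Using both signs of $\eps$ we get $\calF_3(v_\xi)=0$. As $\xi$ is arbitrary, $\calF_3$ vanishes identically. Comparing the terms of order four now gives
\[
 \calF_4(v_\xi)\geq\tfrac k{16}E(\xi)>0
\]
by Lemmas~\ref{lem:ACDE} and~\ref{lem:Q}. Hence $d\calF(v)\,v=4\calF_4(v)+O(|v|^5)$ is positive for small $v\neq0$, and $0$ is an isolated critical point.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:Expansion}}\label{app:Expansion}

We first write the entropy as a critical value of an unconstrained functional. For a metric $g'$ with scalar curvature $R'$ put $dx':=dV_{g'}/\vol(X,g)$. For functions $\sigma,\psi$ define
\[
 \calL(g',\sigma,\psi):=\int_X\Big[e^\psi\Big(R'+\langle d\sigma,d\psi\rangle-\frac k4|d\sigma-d\psi|^2\Big)+e^\sigma\Big(\frac k2(\sigma-1)-\frac n2\psi\Big)\Big]dx',
\]
where inner products are taken in $g'$. Since $g$ has scalar curvature $n/2$, we have $\calL(g,0,0)=1$, and $\calL(g,\cdot,\cdot)$ has no linear part at $(0,0)$. Its quadratic part $Q$ preserves the eigenspaces of $\Delta$. On the eigenspace with eigenvalue $\lambda$ it is given by
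\begin{equation}\label{eq:Q}
 4Q(\sigma,\psi)=-ke\|\sigma\|^2+2ne\langle\sigma,\psi\rangle+(2-ke)\|\psi\|^2,\qquad e:=\lambda-1.
\end{equation}
In particular $(\phi,0)$ lies in the kernel of $Q$.

\begin{lemma}\label{lem:Lagrangian}
Let $(g',w)$ be close to $(g,0)$. Restrict $\calL(g',\cdot,\cdot)$ to the affine space of pairs $(\sigma,\psi)$ for which $\sigma-\psi-2w$ is constant. The restriction has a unique critical point near $(0,0)$. This point is non-degenerate, and the critical value is $\exp\big(\nu(e^{2w}g')-\nu(g)\big)$.
\end{lemma}

\begin{proof}
The tangent directions are the pairs of constants and the pairs $(\chi,\chi)$ with $\int\chi=0$. On the former, the quadratic form \eqref{eq:Q} has determinant $-2n$. On the latter, $Q$ is the form of the operator $\Delta-\frac12$, which is invertible. Existence, uniqueness and non-degeneracy follow from the implicit function theorem.

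Given an admissible pair $(f,\tau)$, put $\tilde w:=w-\frac12\log\tau$ and $\tilde g:=e^{2\tilde w}g'$. Then $\calW(e^{2w}g',f,\tau)=\calW(\tilde g,f,1)$. Define $\sigma$ and $\psi$ by
\[
 e^\sigma dx'=(4\pi)^{-n/2}e^{-f}dV_{\tilde g},\qquad\psi=\sigma-2\tilde w.
\]
Then $f=n\tilde w-\sigma+\nu(g)+\frac n2$, and
\[
 \tilde R=e^{-2\tilde w}\big(R'+2(n-1)\Delta'\tilde w-(n-1)k|d\tilde w|^2\big).
\]
After an integration by parts we obtain
\begin{align*}
 \calW-\nu(g)+\frac n2&=\int_X\Big[e^\psi\big(R'+|d\sigma|^2-2\langle d\sigma,d\tilde w\rangle-k|d\tilde w|^2\big)+e^\sigma(n\tilde w-\sigma)\Big]dx'\\
 &=\calL(g',\sigma,\psi)+\frac k2.
\end{align*}
Consequently, for $a\in\RR$,
\[
 \calL(g',\sigma+a,\psi+a)=e^a\big(\calW-\nu(g)+1-a\big).
\]
The triples $(f,\tau,a)$ parametrize the affine space in the statement. The last expression is critical if $(f,\tau)$ is the minimizing pair and $a=\calW-\nu(g)$, and its value is then $e^a$. By (F2) this point is close to $(0,0)$.
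\end{proof}

We use the lemma as follows. Suppose that the gradient of $\calL(g',\cdot,\cdot)$ is $O(\eps^j)$ along a smooth curve $(g',\sigma,\psi)$ starting at $(g,0,0)$. Take $2w=\sigma-\psi$. By non-degeneracy the true critical point is at distance $O(\eps^j)$, and therefore
\begin{equation}\label{eq:Approx}
 \exp\big(\nu(e^{\sigma-\psi}g')-\nu(g)\big)=\calL(g',\sigma,\psi)+O(\eps^{2j}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Expansion}]
For (1) take $(g',\sigma,\psi)=(g,\eps\phi,0)$. Then \eqref{eq:Approx} holds with $j=2$. The claim follows from
\[
 e^\sigma(\sigma-1)=-1+\tfrac12\sigma^2+\tfrac13\sigma^3+\tfrac18\sigma^4+O(\sigma^5).
\]

For (2) take
\[
 g'=g+\eps^2h,\qquad\sigma=\eps\phi+\eps^2\sigma_2,\qquad\psi=\eps^2\psi_2,
\]
where $h$ is TT. Then $R'=\frac n2+O(\eps^4)$ and $dx'=(1+O(\eps^4))dx$. The second variation of the Einstein--Hilbert functional \cite[Theorem~4.60]{Bes87} gives
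\[
 \int_X\Big(R'-\frac k2\Big)dx'=1-\frac{\eps^4}4\langle(\Delta_L-1)h,h\rangle+O(\eps^6).
\]
Since $\int\phi^3=\sum_i\langle F_i,\phi\rangle=0$, we find $\calL=1+\eps^4(N_1+N_2)+O(\eps^5)$, where
\begin{align*}
 N_1&=Q(\sigma_2,\psi_2)+\frac k2\langle\phi^2,\sigma_2\rangle-\frac14\big\langle n\phi^2+k|d\phi|^2,\psi_2\big\rangle+\frac k{16}\int_X\phi^4,\\
 N_2&=-\frac14\langle(\Delta_L-1)h,h\rangle+\frac k4\langle T,h\rangle.
\end{align*}
The gradient of $\calL$ in $(\sigma,\psi)$ is $\eps^2$ times the gradient of $N_1$, up to $O(\eps^3)$. So if $(\sigma_2,\psi_2)$ is a critical point of $N_1$, then \eqref{eq:Approx} holds with $j=3$, and $g_\eps:=e^{\sigma-\psi}g'$ satisfies
\[
 \nu(g_\eps)=\nu(g)+\eps^4(N_1+N_2)+O(\eps^5).
\]
We choose $\sigma_2$, $\psi_2$ and $h$ one $K$-type at a time. Fix $i$, drop it from the notation, and put
\[
 e:=\lambda-1,\qquad q:=2(n-1)\lambda-n=ne+k\lambda,\qquad\theta:=1+\frac{k\lambda}4.
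\]
For $i\leq2$ both $e$ and $q$ are non-zero. For $i=3$ we have $F=0$, and all terms containing $F$ or $c$ below are absent.

Let the $i$-th components of $\psi_2$ and $\sigma_2$ be $yF$ and $(x+\frac nky)F$, with $x,y\in\RR$. By \eqref{eq:Q} and \eqref{eq:TraceDiv}, their contribution to $4N_1$ is
\[
 \Big(-ke\,x^2+2kx+\frac{2q}k\,y^2+2\theta y+\frac k4\Big)c.
\]
This is critical at $x=1/e$, $y=-k\theta/(2q)$, with value
\begin{equation}\label{eq:ScalarPart}
 \Big(\frac k4+\frac ke-\frac{k\theta^2}{2q}\Big)c.
\end{equation}

Next we find the TT-part $T^\circ_i$ of $T_i$. The trace-free Hessian $H:=\nabla^2F+\frac\lambda nFg$ satisfies
\[
 \dv H=-\frac q{2n}\,dF,\qquad\|H\|^2=\frac{\lambda q}{2n}\,c.
\]
By \eqref{eq:TraceDiv} the trace-free part of $T_i$ has divergence $-\frac\theta n\,dF$. Hence
\[
 T_i=T_i^\circ+\frac{2-\lambda}{2n}\,Fg+\frac{2\theta}q\,H
\]
is an orthogonal decomposition in which $T_i^\circ$ is TT, and $\Delta_LT_i^\circ=\lambda T_i^\circ$. We take $\frac k{2e}T_i^\circ$ as the $i$-th component of $h$. (If $i=3$ and $T_3=0$, we take $0$.) Its contribution to $4N_2$ is
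\begin{equation}\label{eq:TensorPart}
 \frac{k^2}{4e}\|T_i^\circ\|^2=\frac{k^2}{4e}\Big(t-\frac{(2-\lambda)^2}{4n}\,c-\frac{2\lambda\theta^2}{nq}\,c\Big).
\end{equation}

Now add \eqref{eq:ScalarPart} and \eqref{eq:TensorPart}. Since $q=ne+k\lambda$, the two terms with denominator $q$ sum to $-k\theta^2c/(2ne)$. We also have
\[
 \theta^2+\frac k8(2-\lambda)^2=\frac n{16}(8+k\lambda^2).
\]
The total contribution of the $i$-th $K$-type to $4(N_1+N_2)$ is therefore
\[
 \frac k{4e}\Big((\lambda+2)c+k\Big(t-\frac{\lambda^2}8c\Big)\Big).
\]
Summing over $i$ gives $N_1+N_2=\frac k{16}E(\xi)$, as claimed.
\end{proof}

\end{document}
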